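# Pair structure and glassy relaxation of a Voronoi mixture: A solution in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the binary Voronoi mixture suggest that static two-point correlations largely determine its glassy dynamics, although its interactions are many-body. We derive this property, and the form of the dependence, in the limit of large dimension $d$. The Voronoi force is split exactly into a pair part and a many-body part. At the glass transition the mean square of the latter is smaller by a factor $(27/32)^d$, up to powers of $d$. This holds to all orders of perturbation theory in the interacting liquid. The dynamics reduces to two mode-coupling equations for the mean-square displacements, with the partial structure factors as the only static input. For the equimolar mixture we obtain the critical temperature, localization lengths and exponent parameter in closed form. The two species arrest together if their cell volumes differ by a factor below $2^{2/3}$, and successively if it is larger. The derivation is at the level of infinite-dimensional liquid theory, and we state the two assumptions that separate it from a mathematical theorem.

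## 1. Introduction

A supercooled liquid slows down by many orders of magnitude while its static structure factor changes little. Mode-coupling theory (MCT) nevertheless computes the first effect from the second [1]. It is not obvious that pair correlations contain enough information, since liquids with similar pair structure can relax very differently [2].

The Voronoi fluid provides a demanding test. Each particle is pulled toward the centroid of its cell, so the force depends jointly on all neighbors [3]. Ruscher *et al* [4] compared simulations of a binary version of this model with MCT. Using only the partial structure factors, the theory reproduced the nonergodicity parameters well and overestimated the critical temperature $T_{\rm c}$ by a factor of about 1.2. They inferred that two-point correlations carry much of the relevant information. Such a comparison cannot tell whether the agreement results from a cancellation of errors, or whether the remaining differences stem from the many-body forces.

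Later work extended generalized MCT to mixtures [5], added static triplet correlations [6] and tested the approximations of MCT one by one [7]. These approaches have no small parameter, and a recent study finds that higher orders of the generalized theory can worsen the result [8]. A controlled theory exists for $d\to\infty$, but for pair potentials [9, 10]. For hard spheres it agrees neither with MCT [11] nor with the Gaussian variant of MCT due to Kirkpatrick and Wolynes [12], which omits the force within a colliding pair [8, 13]. Ikeda and Miyazaki suggested that dense ultrasoft particles might lead to an exact theory of mode-coupling type [14]. We know of no corresponding solution for a fluid with Voronoi interactions.

Here we give such a solution. It turns the inference of [4] into an asymptotically exact relation between structure and dynamics. It also shows that the exact closure for this model is the Gaussian one, and differs from the full MCT used in [4].

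Section 2 defines the limit and states the main equations. In section 3 we separate pair and many-body forces and bound the latter. Section 4 derives the dynamics and section 5 analyzes the glass transition. Section 6 discusses the scope of the results.

## 2. Model and method

### 2.1. Binary Voronoi mixture

We consider point particles of species $\alpha={\rm A},{\rm B}$, with concentrations $x_\alpha$ and natural radii $R_\alpha$. The density and $k_{\rm B}$ are set to 1, and $\beta=1/T$. Up to a constant, the energy of [3, 4] and the resulting force are

$$
E_{\rm p}=\frac{\gamma}{2}\int d^dy\,\min_j\big(|\mathbf y-\mathbf r_j|^2-R_j^2\big),\qquad 
\mathbf F_j=\gamma\int_{{\rm cell}\ j}d^dy\,(\mathbf y-\mathbf r_j). \tag{1}
$$

The radii enter only through $\xi=R_{\rm A}^2-R_{\rm B}^2\ge0$. The particles obey $m\ddot{\mathbf r}_j+\zeta\dot{\mathbf r}_j=\mathbf F_j$, with added white noise of strength $2\zeta T$. This includes Newtonian ($\zeta=0$) and Brownian ($m=0$) dynamics.

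### 2.2. Limit of large dimension

Let $\ell\simeq(d/2\pi e)^{1/2}$ be the radius of the ball of unit volume, and define

$$
\hat\beta=\frac{\beta\gamma\ell^2}{d},\qquad k_0=\frac{\sqrt3\,d}{4\ell}.
$$

We let $d\to\infty$ at fixed $x_\alpha$ and fixed

$$
\eta=\frac{d\,\xi}{2\ell^2},\qquad 
\Lambda=\sqrt{\frac{2\pi}{3d^3}}\Big(\frac{16}{27}\Big)^{d/2}\hat\beta^2,\qquad
\tau_m^2=\frac{\beta m}{k_0^2},\qquad \tau_\zeta=\frac{\beta\zeta}{k_0^2}. \tag{2}
$$

Thus $\hat\beta$ grows like $(27/16)^{d/4}$, up to a power of $d$. The species are characterized by

$$
w_{\rm A}/w_{\rm B}=e^{\eta},\qquad \sum_\alpha x_\alpha w_\alpha=1,\qquad \kappa_\alpha=w_\alpha^{3/2}. \tag{3}
$$

We will see that $w_\alpha$ is the limiting mean cell volume in the ideal gas.

We write $X\lesssim Y$ if $X\le Cd^CY$. The constant $C$ may depend on the fixed parameters, the time and the order of perturbation theory, but not on $d$. A hat on a function of position denotes its Fourier transform, and $\int_{\mathbf k}=\int d^dk/(2\pi)^d$.

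### 2.3. Main equations and their status

Let $g_\alpha(t)$ be the mean-square displacement (MSD) and $\Delta_\alpha=k_0^2g_\alpha/2d$. Our main result is

$$
\tau_m^2\ddot\Delta_\alpha(t)+\tau_\zeta\dot\Delta_\alpha(t)+\int_0^tdt'\,M_\alpha(t-t')\dot\Delta_\alpha(t')=1, \tag{4}
$$

$$
M_\alpha(t)=\Lambda\,\kappa_\alpha e^{-\Delta_\alpha(t)}\sum_{\alpha'}x_{\alpha'}\kappa_{\alpha'}e^{-\Delta_{\alpha'}(t)} . \tag{5}
$$

The initial conditions are $\Delta_\alpha(0)=0$ and, if $m>0$, $\dot\Delta_\alpha(0)=0$. Equation (22) below expresses the kernel through the structure factors.

To obtain these equations we construct a reference pair potential $U$. At every order of the expansion in $\beta U$ about the homogeneous fluid, we show that

1. in the reference liquid, the full Voronoi force differs from the reference force by a term of exponentially small mean square;
2. the dynamics of the reference liquid tends to (4) and (5).

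The reference trajectories therefore solve the Voronoi equations of motion up to an exponentially small residual force.

Two steps are assumed and not proved. First, the series may be summed after the limit $d\to\infty$ has been taken in each term. Second, the liquid is stable, in the sense that an exponentially small residual force does not change its correlation functions at fixed time. These assumptions play the role of the truncation of the virial series in [9]. As there, the theory describes the possibly metastable liquid and makes no statement about crystals.

## 3. Effective forces and static correlations

### 3.1. Separation of pair and many-body forces

Torquato expanded the monodisperse energy (1) in intersection volumes of spheres [15]. We use a centered version of such an expansion, known in probability theory as the Poisson chaos expansion [16].

Place particle 0, of species $\alpha$, at the origin. A point $\mathbf y$ belongs to its cell unless another particle, of species $\alpha'$ at $\mathbf r$, satisfies $|\mathbf y-\mathbf r|^2-R_{\alpha'}^2<y^2-R_\alpha^2$. Let $\chi_{\mathbf y}(\mathbf r)$ be the indicator of this condition and $\nu_y=\int d^dr\,\chi_{\mathbf y}$. In integrals over the arguments of $\chi_{\mathbf y}$, and over the vertices of a graph, the species average $\sum_{\alpha'}x_{\alpha'}$ is understood.

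Let $I_n[f]$ be the integral of $f(\mathbf r_1,\dots,\mathbf r_n)$ against $\prod_i[\rho(\mathbf r_i)-1]$. Here $\rho$ is the microscopic density of the other particles, and terms that use a particle twice are omitted. The binomial theorem gives, for every configuration,

$$
\prod_{j\ne0}[1-\chi_{\mathbf y}(\mathbf r_j)]=e^{-\nu_y}\sum_{n\ge0}\frac{(-1)^n}{n!}I_n[\chi_{\mathbf y}^{\otimes n}].
$$

The left side is the indicator of the cell. Hence, in any dimension,

$$
\beta\mathbf F_0=\sum_{n\ge0}\frac{(-1)^n}{n!}I_n[\boldsymbol\varphi_n],\qquad 
\boldsymbol\varphi_n=\beta\gamma\int d^dy\;\mathbf y\,\omega(y)\,\chi_{\mathbf y}^{\otimes n}, \tag{6}
$$

with $\omega=e^{-\nu_y}$. The term $n=0$ vanishes by isotropy. We call the sum over $n\ge2$ the many-body force $\beta\mathbf F^{\rm mb}$. The term $n=1$ derives from the pair potential

$$
\beta u_{\alpha\alpha'}(r)=\hat\beta\int d\sigma\,e^{-\nu(\sigma)}\,O(r;a_\alpha,a_{\alpha'}). \tag{7}
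$$

Here $O$ is the overlap volume of two balls at distance $r$, and

$$
a_\alpha^2=\ell^2\big[1+2(\sigma+\ln w_\alpha)/d\big]_+,\qquad \nu(\sigma)=\sum_\alpha x_\alpha(a_\alpha/\ell)^d .
$$

To check (7), differentiate with respect to the center of the first ball. This produces $2\mathbf y\,\delta(a_\alpha^2-y^2)$, and the integral over $\sigma$ then gives $\boldsymbol\varphi_1$.

For $d\to\infty$ we have $\nu(\sigma)\to e^\sigma$. The ideal-gas cell volume $\int d^dy\,e^{-\nu_y}$ therefore tends to $w_\alpha$.

### 3.2. The pair potential for large $d$

The overlap region lies in a ball of squared radius $\ell^2X$ about the midpoint, where

$$
X=1+2\bar\sigma/d-r^2/4\ell^2,\qquad \bar\sigma=\sigma+\tfrac12\ln (w_\alpha w_{\alpha'}).
$$

Thus $O\le X_+^{d/2}$. Using $\ln X\le\ln\frac23+\frac32X-1$ and integrating over $\sigma$, we obtain

$$
0\le\beta u(r)\lesssim\mathcal G(r)=\hat\beta\Big(\frac23\Big)^{d/2}\exp\Big[d\Big(\frac14-\frac{3r^2}{16\ell^2}\Big)\Big],\qquad \|\mathcal G\|_2\lesssim1 . \tag{8}
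$$

The derivative $-\partial_rO$ is the volume of the $(d-1)$-dimensional disc bounded by the intersection of the two spheres. Any fixed number of derivatives therefore obeys (8) with $d$ replaced by $d-O(1)$, which affects none of the estimates below. Powers of $1/r$ also arise, but are integrable against $r^{d-1}dr$.

For $0<r<2\ell$, Laplace's method applied to the two spherical caps gives $O\simeq4\ell X^{(d+1)/2}/(r\sqrt{2\pi d})$. With $c=(1-r^2/4\ell^2)^{-1}$ it follows that

$$
\beta u_{\alpha\alpha'}(r)\simeq\frac{4\hat\beta\,\ell}{r\sqrt{2\pi d}}\;\Gamma(c)\,(w_\alpha w_{\alpha'})^{c/2}\,c^{-(d+1)/2}. \tag{9}
$$

The integral of $u^2$ is dominated by the maximum of $\ln[(r/\ell)(1-r^2/4\ell^2)]$, and (8) controls the tails. The maximum lies at $r_0=2\ell/\sqrt3$, where $c=3/2$ and the second derivative is $-9/4\ell^2$. This gives

$$
\int d^dr\,(\beta u_{\alpha\alpha'})^2\simeq d\,\Lambda\,\kappa_\alpha\kappa_{\alpha'} . \tag{10}
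$$

The factor $(16/27)^{d/2}$ in $\Lambda$ is also the known decay rate of the variance of Poisson–Voronoi cell volumes [17].

At $r_0$ we find $u'\simeq-k_0u$ and $\nabla^2u\simeq(k_0^2-k_0d/r_0)u=-k_0^2u$. By Parseval's identity, the weight $\hat u(k)^2$ then has $\langle k^2\rangle\simeq k_0^2$ and $\langle k^4\rangle\simeq k_0^4$. It is thus concentrated at $k=k_0$.

We also need a pointwise bound on $\hat u$. A ball of radius $a$ and volume $V=(a/\ell)^d$ has the transform $V\mathcal J(ka)$, with $\mathcal J(x)=\Gamma(d/2+1)(2/x)^{d/2}J_{d/2}(x)$. The bound $|J_{d/2}|\le1$ gives $\mathcal J^2\lesssim(d/ex)^d$. Moreover $\mathcal J=\prod_n(1-x^2/j_n^2)$, where the Bessel zeros satisfy $j_n>d/2$ and $\sum_n j_n^{-2}=1/(2d+4)$. This gives $\mathcal J^2\lesssim e^{-x^2/d}$ for $x\le d/2$.

Put $z=2k\ell/d$ and $\mu=a^2/\ell^2$. The first bound yields $V^2\mathcal J^2\lesssim V(2/ez)^d$. For $z\le1$, the two bounds and $\ln\mu\le\mu-1$ yield

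$$
V^2\mathcal J^2\lesssim V^2e^{-dz^2\min(\mu,1)/4}\le V(1+V)e^{-dz^2/4}.
$$

Insertion into (7) gives

$$
|\beta\hat u|\lesssim\hat\beta e^{-dz^2/4}\quad(z\le1),\qquad |\beta\hat u|\lesssim\hat\beta\,(2/ez)^d\quad(z\ge1). \tag{11}
$$

The number of modes per particle below $z$ is $(ez/2)^d$, up to a power of $d$.

### 3.3. Reference potential

The potential $\beta u$ is exponentially large at small $r$, and so is $\beta\hat u$ at small $k$. Neither region contributes to (10), and we remove both.

Take a smooth cutoff that falls from 1 to 0 over a relative width $1/d$. Let $u_{\rm c}$ be $u$ cut off above $r=\ell$, and let $\hat u_<$ be $\hat u$ cut off above $z=2/e$. We define

$$
U=u-u_{\rm c}-u_<,\qquad \varepsilon=e^{-0.004d}.
$$

Then

$$
\|\beta U\|_2\lesssim1,\qquad \|\beta U\|_\infty\lesssim\varepsilon,\qquad\|\beta\hat U\|_\infty\lesssim\varepsilon,\qquad \|\beta(u-U)\|_2\lesssim\varepsilon , \tag{12}
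$$

and likewise for derivatives of any fixed order.

To see this, note that $\frac14\ln\frac{27}{16}=0.1308$ and $e^{-2}=0.1353$. At the two cutoffs the bounds (8) and (11) are thus

$$
\mathcal G(\ell)\lesssim e^{-0.009d},\qquad \hat\beta\exp(-d/e^2)\lesssim e^{-0.0045d},
$$

and they decrease beyond the cutoffs. The functions $r^d\mathcal G$, $r^d\mathcal G^2$, $z^de^{-dz^2/4}$ and $z^de^{-dz^2/2}$ all increase up to the cutoffs, which enclose $\lesssim1$ particle and $\lesssim1$ mode per particle. Hence the $L^1$ and $L^2$ norms of $\beta u_{\rm c}$ and $\beta\hat u_<$ are $\lesssim\varepsilon$. Finally,

$$
\|U\|_\infty\le\|u-u_{\rm c}\|_\infty+\|\hat u_<\|_1,\qquad \|\hat U\|_\infty\le\|\hat u-\hat u_<\|_\infty+\|u_{\rm c}\|_1 ,
$$

which establishes (12).

The potential $U$ serves only to generate the expansion about the homogeneous fluid. It acts weakly on every pair of particles and on every density mode. Its total effect, measured by (10), is nevertheless of order $d$.

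### 3.4. Bounds on graphs of arbitrary order

Consider a connected graph with $n_V$ vertices and $n_L$ lines, allowing multiple lines and lines from a vertex to itself. A line $e=(ij)$ carries a function $f_e(\mathbf r_i-\mathbf r_j)$. Let $\mathcal I$ be the integral of $\prod_ef_e$ over all positions but one. We call a graph *tight* if its lines split into two disjoint spanning trees.

*First bound.* If $\|f_e\|_2\le B$ and $\|f_e\|_\infty,\|\hat f_e\|_\infty\le\varepsilon B$ for all lines, then

$$
|\mathcal I|\le B^{n_L},\qquad\text{and}\qquad|\mathcal I|\le\varepsilon B^{n_L}\ \text{ unless the graph is tight.} \tag{13}
$$

We prove this by reducing the graph. A line from a vertex to itself is bounded by $\varepsilon B$ and removed. Suppose there is a tight subgraph $H$ with at least two vertices. The Cauchy–Schwarz inequality, applied to its two trees, bounds the integral of $\prod_{e\in H}|f_e|$ by $B^{n_L(H)}$. At fixed relative positions within $H$, the other lines form the graph in which $H$ is contracted to a point. Their functions are merely shifted and keep their norms, so the step can be repeated.

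If the process ends at a single vertex without gaining a factor $\varepsilon$, the trees of the successive steps combine and the original graph was tight.

Suppose instead that several vertices remain, with no tight subgraph. Nash-Williams' theorem states that the lines can be covered by two forests if every set of $n$ vertices spans at most $2(n-1)$ lines [18]. A minimal set of $n\ge2$ vertices spanning at least $2(n-1)$ lines would therefore contain a tight subgraph. No such set exists, so the theorem applies to the whole graph and $n_L<2(n_V-1)$.

Extend the two forests to spanning trees $T_1$ and $T_2$. They cover the graph and share at least one line. Now write $\mathcal I$ in Fourier space. The wave vectors on the complement of $T_1$ form a complete set of integration variables, and so do those on the complement of $T_2$. The two complements are disjoint. We bound the shared lines by $\|\hat f_e\|_\infty$ and apply Cauchy–Schwarz to the two complements. This proves (13).

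*Second bound.* If the $f_e$ are shifted derivatives of $\beta U$, then $\mathcal I$ is exponentially small unless the graph is a tree in which every line is doubled.

By (12) and (13) only tight graphs need attention. For these, the Cauchy–Schwarz bound allows us to replace $U$ by $u-u_{\rm c}$ with an error $\lesssim\varepsilon$. We then bound each line by the Gaussian (8). Shifts can only reduce the Gaussian integral, so

$$
|\mathcal I|\lesssim\varepsilon+\|\mathcal G\|_2^{\,n_L}\Big[\frac{2^{\,n_V-1}}{\det(L_1+L_2)}\Big]^{d/2}. \tag{14}
$$

Here $L_1$ and $L_2$ are the Laplacian matrices of the two trees with one vertex removed. Both are positive definite with determinant 1. Since $\ln\det$ is strictly concave, $\det(L_1+L_2)>2^{n_V-1}$ unless $L_1=L_2$. The exception is the doubled tree.

### 3.5. Many-body forces in the interacting liquid

Let $\mathbf F^U$ be the force derived from $U$. We show that, at every order in $\beta U$, averages in the reference liquid obey

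$$
\big\langle|\beta\mathbf F^{\rm mb}|^2\big\rangle\lesssim\Big(\frac{27}{32}\Big)^d,\qquad 
\big\langle|\beta(\mathbf F-\mathbf F^U)|^2\big\rangle\lesssim\varepsilon^2 . \tag{15}
$$

For comparison, $\langle|\beta\mathbf F^U|^2\rangle$ is of order $dk_0^2$.

*Norms of the kernels.* Put $V_y=(y/\ell)^d$, and allow in (6) any radial weight with $|\omega|\lesssim(1+V_y)^Ce^{-\nu_y}$. Then

$$
\|\boldsymbol\varphi_n\|_2^2=(\beta\gamma)^2\int d^dy\,d^dy'\;\mathbf y\cdot\mathbf y'\,\omega(y)\omega(y')\,\nu_\cap^n,\qquad \nu_\cap=\int d^dr\,\chi_{\mathbf y}\chi_{\mathbf y'} .
$$

The intersection lies in a ball of squared radius $|\mathbf y+\mathbf y'|^2/4+\xi$. If $\vartheta$ is the angle between $\mathbf y$ and $\mathbf y'$, and $c_+=\max(\cos\vartheta,0)$, this gives

$$
\nu_\cap\le e^{2\eta}(1+V_y+V_{y'})\big[(1+c_+)/2\big]^{d/2}.
$$

We also have $\nu_\cap\le(\nu_y+\nu_{y'})/2$ and $\nu_y\ge x_\alpha V_y$. The radial integrals are therefore bounded, even with an extra factor $e^{\nu_\cap}$.

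The angular integral is governed by the maximum of $(1-c_+^2)^{d/2}[(1+c_+)/2]^{nd/2}$. For $n=1$ this is $(16/27)^{d/2}$, reached at $c_+=1/3$. For $n=2$ it is $(27/64)^{d/2}$, reached at $c_+=1/2$. All higher terms are covered by

$$
\sum_{n\ge2}n^C\nu_\cap^n/n!\lesssim\nu_\cap^2(1+\nu_\cap)^Ce^{\nu_\cap}.
$$

Since $(\beta\gamma\ell)^2\lesssim(27/16)^{d/2}$, we arrive at

$$
\boldsymbol\varphi_0=0,\qquad\|\boldsymbol\varphi_1\|_2\lesssim1,\qquad\sum_{n\ge2}\frac{n^C}{n!}\|\boldsymbol\varphi_n\|_2^2\lesssim\Big(\frac{27}{32}\Big)^d. \tag{16}
$$

In the ideal gas the $I_n$ are orthogonal and $\langle|I_n[\boldsymbol\varphi_n]|^2\rangle=n!\|\boldsymbol\varphi_n\|_2^2$. Thus (16) proves the first part of (15) at order zero.

*Higher orders.* Consider $\langle I_n[\boldsymbol\varphi_n]\cdot I_{n'}[\boldsymbol\varphi_{n'}]\rangle$ with $n,n'\ge2$. We call the arguments of the two kernels left and right legs. A left and a right leg are *shared* if they refer to the same particle.

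Expand the distribution functions at fixed density into products of connected graphs with lines $-\beta U$ [19]. The subtraction of the mean density in $I_n$ cancels every term with an isolated unshared leg. The remaining connected components are of three kinds.

(a) *The component contains particle 0 or a shared leg.* Hold these vertices fixed, which merges them into one vertex and shifts some lines. The component is then an operator from its other right legs to its other left legs. Its squared Hilbert–Schmidt norm is a connected graph made of two copies. By (13) its norm is $\lesssim1$, uniformly in the fixed positions. An isolated shared leg acts as the identity.

(b) *It contains neither, but has legs on both sides.* Call the corresponding operator $\mathcal K$ and work in a large periodic box. Then ${\rm tr}(\mathcal K\mathcal K^\dagger)^p$ is the volume times a connected graph with $2pn_L$ lines. Applying (13), taking the $2p$-th root and letting $p\to\infty$ gives $\|\mathcal K\|\le B^{n_L}\lesssim1$.

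(c) *It contains neither, and has $l\ge2$ legs on one side only.* Its integral against $\chi_{\mathbf y}^{\otimes l}$ depends only on $y$ and can be absorbed into $\omega$. In relative coordinates the component has $L^2$ norm $\lesssim1$, again by (13). It is integrated against the common volume of $l$ balls, which we enlarge to equal volume $V\lesssim1+V_y$. The squared $L^2$ norm of this common volume is

$$
\int d^dr\,O^l\le V^{l-2}\int d^dr\,O^2\lesssim V^{l+1}(16/27)^{d/2}.
$$

Each such component therefore multiplies $\omega$ by a factor $\lesssim(16/27)^{d/4}(1+V_y)^C$.

After the components (c) have been absorbed, each term is a matrix element of an operator of norm $\lesssim1$ between two kernels of the form (6). At fixed order, only the number $j$ of isolated shared legs is unbounded. It comes with a weight $1/j!$, so Cauchy–Schwarz in $j$ and (16) apply. On each side there are three possibilities:

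- If at least two legs remain, the side contributes $\lesssim(27/32)^{d/2}$.
- If one leg remains, a component (c) was absorbed. The side contributes $\lesssim(16/27)^{d/4}$, which is smaller.
- If no leg remains, the term vanishes.

This proves the first part of (15). The remaining difference between $\mathbf F$ and $\mathbf F^U$ is the pair force of $u-U$. It has one leg per side, so only components (a) and (b) occur. Its mean square is $\lesssim\|\beta\nabla(u-U)\|_2^2\lesssim\varepsilon^2$, which completes the proof.

For $\zeta>0$, Girsanov's formula gives (15) a dynamical meaning. Start the reference and Voronoi dynamics from the reference state. The relative entropy of the first with respect to the second, per particle and unit time, is $\langle|\beta(\mathbf F-\mathbf F^U)|^2\rangle/4k_0^2\tau_\zeta\lesssim\varepsilon^2$.

## 4. Mode-coupling equations

### 4.1. Single-particle dynamics

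Following [9], we treat the dynamics as a liquid of trajectories. Write $\mathbf r_j(t)=\mathbf r_j+\mathbf s_j(t)$ and introduce response fields $\hat{\mathbf s}_j(t)$. The Gibbs weight and the equations of motion multiply the weight of free trajectories by $\exp(-\sum_{i<j}\Phi_{ij})$, where

$$
\Phi_{ij}=\beta U(\mathbf r_{ij})+i\int dt\,(\hat{\mathbf s}_i-\hat{\mathbf s}_j)\cdot\nabla U(\mathbf r_{ij}+\mathbf s_i-\mathbf s_j). \tag{17}
$$

Expand a tagged-particle average in connected graphs. The average over free trajectories turns the response fields into derivatives, with prefactors $\lesssim1$ at fixed order and time. What remains are integrals over the initial positions, with shifted derivatives of $\beta U$ on the lines. The bounds of section 3.4 are uniform in the shifts, so only doubled trees survive.

The branches of a tree are independent and exponentiate. The weight of a trajectory of species $\alpha$ is thus its free weight times $e^{\mathcal S_\alpha}$, with

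$$
\mathcal S_\alpha=\frac12\sum_{\alpha'}x_{\alpha'}\int d^dr\,\langle\Phi^2\rangle_{\alpha'}
=\frac12\sum_{\alpha'}x_{\alpha'}\int_{\mathbf k}\hat U_{\alpha\alpha'}^2\,\langle A_{\mathbf k}A_{-\mathbf k}\rangle_{\alpha'}, \tag{18}
$$

$$
A_{\mathbf k}=\beta-\int dt\;\mathbf k\cdot(\hat{\mathbf s}-\hat{\mathbf s}')\,e^{i\mathbf k\cdot(\mathbf s-\mathbf s')}.
$$

The average runs over the primed trajectory with the same self-consistent weight.

We next single out one Cartesian component $s_1$, as in [10]. The relevant magnitudes are $s_1\sim1/k_0$, $\int dt\,\hat s_1\sim\beta/k_0$ and $k_1\sim k_0/\sqrt d$. Since $\mathcal S_\alpha$ is of order $d$, its terms of degree $n$ in $(s_1,\hat s_1)$ are of order $d^{1-n/2}$. Odd terms vanish by reflection symmetry, so only the quadratic ones remain. Their coefficients depend on the other components through sums of $d-1$ equivalent terms, which are self-averaging.

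Hence $s_1$ is a Gaussian process obeying a linear Langevin equation. The term $-\frac12\iint\hat s_1(t)K_\alpha(t-t')\hat s_1(t')$ of (18) gives the covariance of its random force,

$$
K_\alpha(t)=\sum_{\alpha'}x_{\alpha'}\int_{\mathbf k}\frac{k^2}{d}\,\hat U_{\alpha\alpha'}(k)^2\,\phi^{{\rm s},\alpha}(k,t)\,\phi^{{\rm s},\alpha'}(k,t). \tag{19}
$$

Because $s_1$ is Gaussian, the incoherent scattering functions are

$$
\phi^{{\rm s},\alpha}(q,t)=\exp[-q^2g_\alpha(t)/2d]. \tag{20}
$$

The reference liquid is in equilibrium and translationally invariant. By the fluctuation–dissipation theorem its friction kernel is $\beta K_\alpha$, and so

$$
m\ddot g_\alpha+\zeta\dot g_\alpha+\beta\int_0^tdt'\,K_\alpha(t-t')\dot g_\alpha(t')=2dT. \tag{21}
$$

By (12) we may replace $\hat U$ by $\hat u$ in (19). The weight $\hat u^2$ is concentrated at $k_0$, and its total is given by (10). It follows that $\beta^2K_\alpha/k_0^2\to M_\alpha$, and (21) becomes (4).

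### 4.2. Closure on the static structure factors

Let $h_{\alpha\alpha'}$ be the total correlation functions, so that $S_{\alpha\alpha'}=x_\alpha\delta_{\alpha\alpha'}+x_\alpha x_{\alpha'}\hat h_{\alpha\alpha'}$. The squared $L^2$ norm of a graph contributing to $h$, or to $\nabla h$, is obtained by gluing two copies at both end points. In the expansion at fixed density, this gives a doubled tree only for the single line. Every other graph gives a cycle through at least four vertices or a line of multiplicity at least four.

By the second bound of section 3.4, $h=-\beta U$ up to exponentially small terms in these norms. Equation (19) can then be written

$$
K_\alpha(t)=T^2\sum_{\alpha'}\int_{\mathbf k}\frac{k^2}{d}\,
\frac{[S_{\alpha\alpha'}(k)-x_\alpha\delta_{\alpha\alpha'}]^2}{x_\alpha^2\,x_{\alpha'}}\;
e^{-k^2[g_\alpha(t)+g_{\alpha'}(t)]/2d}. \tag{22}
$$

Equations (20)–(22) contain no property of the interactions other than the partial structure factors.

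The coherent dynamics follows as well. By (13), the graphs for the distinct van Hove function have $L^2$ norm $\lesssim1$. A thin shell of wave vectors at fixed $z>2/e$ contains exponentially many modes per particle. The distinct part therefore vanishes in mean square over the shell, and $S_{\alpha\alpha'}(q,t)\to x_\alpha\delta_{\alpha\alpha'}\phi^{{\rm s},\alpha}(q,t)$. This range includes $k_0$, for which $z=\sqrt3/2$.

### 4.3. Comparison with the idealized MCT

On the shell $k\simeq k_0$ the direct and total correlation functions coincide. Equation (22) is then the $q\to0$ limit of the tagged-particle kernel used in [4]. That kernel is thus exact here, without any triplet vertex.

The MCT equation at finite $q$ is not exact. Consider the one-component glass with plateau $\Delta$, for which (4) and (5) give $\Lambda e^{-2\Delta}=1/\Delta$. Put $Y=q^2\Delta/k_0^2$, so that the nonergodicity parameter is $f^{\rm s}=e^{-Y}$. Since $|\mathbf q-\mathbf k|^2\simeq q^2+k^2$, the MCT functional evaluates to $e^{-Y}/Y$. MCT equates this to $f^{\rm s}/(1-f^{\rm s})$, which requires $1-e^{-Y}=Y$. This holds only for $q\to0$.

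The correct closure is (20), which is the Gaussian approximation of [12]. It fails for hard spheres because individual collisions are strong [8, 13], whereas a Voronoi cage consists of exponentially many weak contacts. Equations of the type (4) and (5) are also known for a particle in a high-dimensional Gaussian random potential [20]. Here the fluid generates the disorder itself.

## 5. Results

### 5.1. Critical temperature and localization lengths

By (4), a finite long-time limit $\Delta_\alpha$ obeys

$$
\frac1{\Delta_\alpha}=\Lambda\kappa_\alpha e^{-\Delta_\alpha}\sum_{\alpha'}x_{\alpha'}\kappa_{\alpha'}e^{-\Delta_{\alpha'}}, \tag{23}
$$

while $\Delta_\alpha=\infty$ for a mobile species.

For Brownian dynamics the smallest solution is selected. Indeed, differentiating (4) gives $\tau_\zeta\ddot\Delta_\alpha\ge-M_\alpha(0)\dot\Delta_\alpha$ as long as both MSDs increase, so they increase forever. If one of them reached its value in a solution of (23), the left side of (4) would exceed 1 at the first such time. For inertial dynamics we adopt the same selection, as is customary in MCT.

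Equation (23) says that $p=\kappa_\alpha\Delta_\alpha e^{-\Delta_\alpha}$ has the same value for all localized species, and that

$$
\frac1\Lambda=\Psi(p)=p^2\sum_{\alpha\ {\rm localized}}\frac{x_\alpha}{\Delta_\alpha}. \tag{24}
$$

At given $p$, the roots $\Delta_\alpha\le1$ give the largest $\Psi$. On this branch $d\ln\Delta_\alpha/d\ln p=1/(1-\Delta_\alpha)$, so

$$
\frac{d\Psi}{d\ln p}=p^2\sum_{\alpha\ {\rm localized}} x_\alpha\Big(\frac1{\Delta_\alpha}-\frac1{1-\Delta_\alpha}\Big). \tag{25}
$$

The sum decreases from $+\infty$ to $-\infty$, and $\Psi\to0$ for $p\to0$. Thus $\Psi$ has a unique maximum, which gives the threshold for localization at any composition.

We now take $x_{\rm A}=x_{\rm B}=1/2$, as in [4]. The summand in (25) is monotonic and odd about $\Delta=1/2$. With both species localized, the maximum therefore lies at $\Delta_{\rm A}+\Delta_{\rm B}=1$. Equating the two expressions for $p$ gives

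$$
\Delta^{\rm c}_{\rm A,B}=\frac{1\mp\theta}{2},\qquad \ln\frac{1+\theta}{1-\theta}-\theta=\frac{3\eta}{2}. \tag{26}
$$

At this point $p^2=\kappa_{\rm A}\kappa_{\rm B}\Delta_{\rm A}\Delta_{\rm B}/e$, and hence $\Psi=\kappa_{\rm A}\kappa_{\rm B}/2e$. With only A localized, the maximum lies at $\Delta_{\rm A}=1/2$ and equals $\kappa_{\rm A}^2/4e$. Localization of B alone gives a value smaller than both. Using (2) and (3), we find the arrest temperatures

$$
T_{\rm c}^{\rm B}=\frac{T_0}{\cosh^{3/2}(\eta/2)},\qquad 
T_{\rm c}^{\rm A}=T_{\rm c}^{\rm B}\max\Big(1,\frac{e^{3\eta/4}}{\sqrt2}\Big), \tag{27}
$$

where

$$
T_0=\Big(\frac{\pi}{6e^2}\Big)^{1/4}\frac{\gamma\ell^2}{d^{7/4}}\Big(\frac{16}{27}\Big)^{d/4}
$$

is the critical temperature of the monodisperse fluid.

For $\eta<\frac23\ln2$, that is $w_{\rm A}/w_{\rm B}<2^{2/3}$, the species arrest together and size disparity lowers $T_{\rm c}$. Their nonergodicity parameters are $\exp(-q^2r_\alpha^2)$, with

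$$
r^2_{\rm A,B}=\frac{8\ell^2}{3d^2}\,(1\mp\theta). \tag{28}
$$

For larger disparity the large particles arrest first, and the small ones remain mobile down to $T_{\rm c}^{\rm B}$. Such single and double glasses are known from other binary models [21].

### 5.2. Exponent parameter and $\alpha$ relaxation

We apply the standard expansion about the plateau [1]. Let a tilde denote the Laplace transform multiplied by its variable. At low frequency (4) reads $\tilde\Delta_\alpha\tilde M_\alpha=1$.

Define $e_\alpha=\Delta_\alpha^{\rm c}/(1-\Delta_\alpha^{\rm c})$. Let $[\,\cdot\,]$ denote the average with normalized weights $\pi_\alpha\propto x_\alpha/\Delta^{\rm c}_\alpha$, which are the relative weights of the terms in (5). The vanishing of (25) means $[e]=1$.

To first order, $\delta_\alpha=\Delta_\alpha-\Delta_\alpha^{\rm c}$ satisfies $\delta_\alpha/e_\alpha=[\delta]$. Hence $\delta_\alpha=e_\alpha G(t)$, and the left null vector is $\pi_\alpha e_\alpha$. At second order, $\Delta_\alpha^{\rm c}/\tilde\Delta_\alpha$ contributes $(1+e_\alpha)^2\tilde G^2$, while $\Delta_\alpha^{\rm c}\tilde M_\alpha$ contributes $(e_\alpha^2/2+e_\alpha+[e^2]/2)\widetilde{G^2}$. Projection on the null vector gives the MCT equation $\tilde G^2=\lambda\widetilde{G^2}$ at the critical point, with

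$$
\lambda=\frac{3[e^2]+[e^3]}{2\,(1+2[e^2]+[e^3])}. \tag{29}
$$

For the solution (26) we have $\pi_{\rm A,B}=(1\pm\theta)/2$ and

$$
[e^2]=\frac{1+3\theta^2}{1-\theta^2},\qquad [e^3]=\frac{1+10\theta^2+5\theta^4}{(1-\theta^2)^2}.
$$

Therefore

$$
\lambda=\frac12+\frac{\theta^2(1-\theta^2)}{2(1+3\theta^2)} . \tag{30}
$$

This lies between $1/2$ and $5/9$, with the maximum at $\theta^2=1/3$. If only the A particles arrest, (29) gives $\lambda=1/2$. The critical and von Schweidler exponents follow from

$$
\lambda=\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)}.
$$

For the monodisperse fluid the $\alpha$-scaling equation $\partial_t\int_0^tdt'\,M(t-t')\Delta(t')=1$ can be solved explicitly. At the critical coupling $\Lambda=2e$ it is satisfied by $\Delta=1/2+t/\tau$ and $M=2e^{-2t/\tau}$. The $\alpha$ process is then exponential, in agreement with $b=1$. In this limit, an exponent $b<1$ arises only from size disparity.

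## 6. Summary and discussion

Reference [4] found that a theory based on pair correlations describes the Voronoi mixture approximately. Under the two assumptions of section 2.3, we have derived that pair correlations determine its dynamics exactly for $d\to\infty$. The many-body force is exponentially small to all orders in the interacting liquid, as expressed by (15). The structure factors fix the MSDs and the scattering functions on the cage scale through (20)–(22). The parameters of the transition, which were fitted or computed numerically in [4], follow in closed form in (26)–(30).

The mechanism has two parts. Fluctuations of a high-dimensional cell are dominated by terms involving one neighbor at a time. The resulting pair interaction, in the range that builds the cage, is weak both in real space and in Fourier space, which removes all graphs except doubled trees. In this limit the error of the idealized MCT comes from its equation at finite wave vector and owes nothing to the many-body forces.

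The limiting formulas are not numerical predictions for three dimensions. With the parameters of [4], equation (27) gives $T_{\rm c}\approx20$, against the measured 0.798. The fitted $\lambda\approx0.746$ exceeds $5/9$. The value $\eta\approx0.55$ also lies slightly above our decoupling threshold, whereas the simulations find a common $T_{\rm c}$. Such differences are to be expected, since our bounds on the neglected pair terms decrease only slowly with $d$.

The decomposition (6) is, however, an identity in every dimension. Evaluating $\mathbf F^{\rm mb}$ on simulated configurations for $d=3,4,5,\dots$ would show how much of the success of two-point theories in [4] is already due to this mechanism.
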